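\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\title[Radius and diameter of $\CAT(1)$ spaces]
{Radius and diameter of $\CAT(1)$ spaces beyond the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


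\begin{document}

\begin{abstract}
Let $X$ be a $\CAT(1)$ space of dimension at most $n$ and radius at most $r<\pi$. In their work on centres of convex subsets of spherical buildings, Balser and Lytchak showed by a limiting argument that $\diam(X)\geq (1+\eps)\rad(X)$ for some $\eps=\eps(r,n)>0$, and they asked for the optimal value of $\eps$. We prove that this value decays polynomially with the dimension: for $\pi/2<r<\pi$ it lies between constant multiples of $n^{-3/2}$ and $n^{-3/4}$. The lower bound is explicit. The upper bound comes from a new family of compact spaces, obtained by denting a right-angled spherical simplex. Moreover, we show that the rate of decay changes as soon as $r$ passes $\pi/2$. The exact exponent for $r>\pi/2$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a $\CAT(1)$ space of finite dimension. We consider the question of how close the radius of $X$ can come to its diameter. For subsets of Euclidean space the answer is Jung's Theorem. For $\CAT(1)$ spaces the question arises in connection with the Centre Conjecture of Tits, where one looks for a canonical point in a convex subset of a spherical building. A building has radius and diameter equal to $\pi$, but Balser and Lytchak proved that equality is impossible once the radius is less than $\pi$ \cite[Prop.~1.2]{BL}. They deduced a uniform statement \cite[Thm.~1.3]{BL}: given $n$ and $r<\pi$, there exists $\eps>0$ such that $\diam(X)\geq(1+\eps)\rad(X)$ whenever $\dim(X)\leq n$ and $\rad(X)\leq r$. Their proof uses ultralimits and gives no estimate. In the remark following \emph{loc.\ cit.}\ they single out the range $\pi/2\leq r<\pi$, and ask what the optimal constant $\eps(r,n)$ is and what the spaces with the smallest ratio look like.

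Our main result (Theorem~\ref{thm:main}) is that for $\pi/2<r<\pi$ and all $n\geq 1$,
$$
\frac{\cos^4(r/2)}{140\,\lceil\sqrt{n+2}\,\rceil^{3}}\ \leq\ \eps(r,n)\ \leq\ \frac{C(r)}{n^{3/4}},
$$
where $C(r)$ depends only on $r$. So $\eps(r,n)$ decays polynomially in $n$. The upper bound shows that the right-angled spherical simplex, which gives the order $n^{-1/2}$, is far from extremal. We also prove that $\eps(r,n)/\eps(\pi/2,n)\to 0$ as $n\to\infty$ for every fixed $r\in(\pi/2,\pi)$ (Corollary~\ref{cor:jump}). Hence the spaces with the smallest ratio cannot be obtained by rescaling spaces of radius $\pi/2$ when $n$ is large. These results fall short of a complete answer to the question of Balser and Lytchak: we confine the exponent to the interval $[3/4,3/2]$, but we do not determine it.

The lower bound rests on Theorem~\ref{thm:gap}. The obstacle is that balls of radius greater than $\pi/2$ need not be convex, so Helly's Theorem does not apply to them. We replace the balls by convex subsets of the Euclidean cone over $X$, at the price of an error which is quadratic in the distance from a base point. To control this error we treat about $\sqrt n$ balls at a time and then average. The spaces which give the upper bound are constructed in Section~\ref{sec:dent}. Each is the intersection of the unit sphere with a convex subset of $\RR^{n+1}$, endowed with its length metric.

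Jung's Theorem was extended to spaces with an upper curvature bound by Lang and Schroeder \cite{LS}; their work covers the range $r<\pi/2$. The case of diameter $\pi/2$ was treated by Fujiwara, Nagano and Shioya \cite[Thm.~1.7]{FNS}. We know of no earlier effective bound for $r>\pi/2$. The idea of deducing a Jung-type theorem from Helly's Theorem is classical, and the stepwise constructions in Lemma~\ref{lem:batch} and Proposition~\ref{prop:half} are modelled on Novikoff's analysis of the perceptron algorithm \cite{Nov}. To bound the curvature of our examples we use Federer's sets of positive reach \cite{Fed} and the Gauss equation of Alexander and Bishop \cite{AB}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}
Our reference for $\CAT(\kappa)$ spaces is \cite{BH}. As in \cite{BL}, these spaces are assumed to be complete. For a nonempty metric space $(X,d)$ we set
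$$
\diam(X)=\sup_{p,q\in X}d(p,q),\qquad \rad(X)=\inf_{p\in X}\,\sup_{q\in X}d(p,q).
$$
By $\dim(X)$ we mean the supremum of the covering dimensions of the compact subsets of $X$. For $\CAT(\kappa)$ spaces this agrees with the geometric dimension used in \cite{BL}, by a theorem of Kleiner \cite[Thm.~A]{Kl}. Multiplying the metric of a $\CAT(\kappa)$ space by $\lambda>0$ yields a $\CAT(\kappa/\lambda^2)$ space. In particular, a $\CAT(1)$ space remains $\CAT(1)$ when it is scaled up. We write $a_+=\max(a,0)$ for $a\in\RR$. Throughout, $n$ is a positive integer.

\begin{defn}
\label{defn:eps}
Let $0<r<\pi$. We define $\eps(r,n)$ to be the infimum of $\diam(X)/\rad(X)-1$ over all $\CAT(1)$ spaces $X$ with at least two points such that $\dim(X)\leq n$ and $\rad(X)\leq r$.
\end{defn}

Note that $\eps(r,n)\leq 1$, by the triangle inequality.

\begin{ex}
\label{ex:orthant}
The set of points of $S^n$ with non-negative coordinates has diameter $\pi/2$ and radius $\arccos(1/\sqrt{n+1})$. Hence $\eps(r,n)=O(n^{-1/2})$ for $r\geq\pi/2$. The analogous subset of the Hilbert sphere has radius equal to its diameter; see \cite[\S 3]{BL}.
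\end{ex}

\subsection{Euclidean cones and Helly's Theorem}
\label{subsec:cone}
Let $X$ be a $\CAT(1)$ space with $\diam(X)<\pi$, and let $CX$ be the Euclidean cone over $X$, with vertex $o$. This is a complete $\CAT(0)$ space \cite[I.5.9, II.3.14]{BH}. We write $|x|$ for the distance from $o$ to $x\in CX$, and we identify $X$ with $\{x\in CX\mid |x|=1\}$. For $p,q\in X$ and $a,b\geq 0$, set $\ip{ap}{bq}=ab\cos d(p,q)$. The metric $d_C$ of the cone is then given by
\begin{equation}
\label{eqn:conemetric}
d_C(x,y)^2=|x|^2+|y|^2-2\ip{x}{y}.
\end{equation}

Any two points $x,y\in CX$ lie in the cone over a geodesic segment of $X$. This is a convex subset of $CX$ isometric to a convex sector of the Euclidean plane, possibly a ray. For $a,b\geq 0$ we define $ax+by$ by vector addition in this sector. So $u\mapsto x+uy$ is a geodesic ray for $y\in X$, and
$$
|x+uy|^2=|x|^2+2u\ip{x}{y}+u^2,\qquad \ip{x+uy}{y}=\ip{x}{y}+u .
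$$
This addition need not be associative. We call a function on $CX$ \emph{concave} if it is concave along every geodesic. The next lemma is standard.

\begin{lem}
\label{lem:concave}
\begin{itemize}
\item[(i)] For $w\in CX$, the function $x\mapsto\ip{x}{w}$ is concave. Moreover, $\ip{x+y}{w}\geq\ip{x}{w}+\ip{y}{w}$ for all $x,y\in CX$.
\item[(ii)] Let $x_1,\ldots,x_k\in CX$. There exists $x\in CX$ such that $|x|\leq\max_i|x_i|$ and $f(x)\geq\frac1k\sum_i f(x_i)$ for every concave function $f$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Let $\gamma$ be a unit speed geodesic. Then $|\gamma(u)|^2-u^2$ is affine in $u$, since $\gamma$ lies in a flat sector, and $d_C(\gamma(u),w)^2-u^2$ is convex, since $CX$ is $\CAT(0)$. Concavity follows from \eqref{eqn:conemetric}. The second assertion follows because $\ip{\cdot}{w}$ is positively homogeneous.

(ii). Set $v_1=x_1$ and $v_j=\frac{j-1}{j}v_{j-1}+\frac1j x_j$ for $j\geq 2$, and take $x=v_k$.
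\end{proof}

\begin{lem}
\label{lem:helly}
Suppose $\dim(X)\leq n$. Consider a family of bounded closed convex subsets of $CX$. If every subfamily with at most $n+2$ members has a common point, then so does the whole family.
\end{lem}

\begin{proof}
A compact subset of $CX$ is covered by $\{o\}$ and countably many sets homeomorphic to $K\times[0,1]$ with $K\subseteq X$ compact. Hence $\dim(CX)\leq n+1$. In a $\CAT(0)$ space of dimension at most $e$, finitely many convex sets have a common point provided any $e+1$ of them do \cite[Thm.~1.1]{Iv} (see also \cite{Kl}). So every finite subfamily has a common point. In a complete $\CAT(0)$ space, a family of bounded closed convex sets with this property has nonempty intersection \cite[Thm.~14]{Mon}.
\end{proof}

\subsection{Sets of positive reach}
\label{subsec:reach}
Let $N$ be a compact subset of a Euclidean space, and suppose that any two points of $N$ are joined by a rectifiable path in $N$. We denote the induced length metric by $d_N$. For $p\in N$ we write $\Tan(N,p)$ for the tangent cone of $N$ at $p$; it contains the initial velocity of every smooth path in $N$ which starts at $p$. Let $R>0$. We need the following three results.

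\begin{itemize}
\item[(R1)] The set $N$ has reach at least $R$ if and only if $\dist(q-p,\Tan(N,p))\leq|q-p|^2/(2R)$ for all $p,q\in N$ \cite[Thm.~4.18]{Fed}.
\item[(R2)] If $N$ has reach at least $R$, then $d_N(p,q)\leq 2R\arcsin\bigl(|p-q|/(2R)\bigr)$ for all $p,q\in N$ with $|p-q|<2R$ \cite[Thm.~1]{BLW}.
\item[(R3)] If $d_N(p,q)-|p-q|\leq|p-q|^3/(24R^2)+o(|p-q|^3)$ uniformly as $d_N(p,q)\to0$, then $(N,d_N)$ is locally $\CAT(1/R^2)$. This is the Gauss equation of \cite{AB} for a Euclidean ambient space.
\end{itemize}

The following global statement is a consequence of the injectivity radius estimates in \cite{AB}. We include a short argument, which uses a special case of L\"uk\H{o}'s inequality for the chords of a closed curve \cite{Luk}.

\begin{lem}
\label{lem:reach}
If $N$ has reach at least $R$, then $(N,d_N)$ is homeomorphic to $N$ and is $\CAT(1/R^2)$.
\end{lem}

\begin{proof}
By (R2), $d_N$ induces the usual topology on $N$ and satisfies the hypothesis of (R3). So $(N,d_N)$ is a compact length space which is locally $\CAT(1/R^2)$. Suppose it is not $\CAT(1/R^2)$. Then it contains an isometrically embedded circle $\gamma\colon\RR/\ell\mathbb Z\to N$ of length $\ell<2\pi R$, by \cite[II.4.16]{BH}. The function $f(t)=\gamma(t+\ell/2)-\gamma(t)$ has mean zero and is $2$-Lipschitz. Wirtinger's inequality gives
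$$
\int_0^\ell|f|^2\leq\Bigl(\frac{\ell}{2\pi}\Bigr)^2\int_0^\ell|f'|^2\leq\frac{\ell^3}{\pi^2},
$$
so $|f(t)|\leq\ell/\pi<2R$ for some $t$. Now $\arcsin u<\pi u/2$ for $0<u<1$, so (R2) yields $\ell/2\leq 2R\arcsin(\ell/(2\pi R))<\ell/2$, a contradiction.
\end{proof}

\section{An effective gap between radius and diameter}
\label{sec:gap}

We assume in this section that $X$ is a $\CAT(1)$ space of diameter $D$, where $\pi/2\leq D<\pi$. Set
$$
A=-\cos D\in[0,1),\qquad B=1-A^2=\sin^2D .
$$
Fix a base point $z\in X$. For $y\in X$ we define functions on $CX$ by
$$
F_y(x)=\ip{x}{y}+A|x|,\qquad E(x)=|x|-\ip{x}{z},\qquad G_y(x)=F_y(x)-AE(x).
$$
Clearly $E\geq0$, and $F_y\geq0$ because $\diam(X)=D$. For $p\in X$ we have $F_y(p)=\cos d(p,y)-\cos D$, so our aim is to find a point where all the $F_y$ are large. The function $F_y$ need not be concave, but
$$
G_y(x)=\ip{x}{y}+A\ip{x}{z}
$$
is concave by Lemma~\ref{lem:concave}(i). First we show that a limited number of the $F_y$ can be increased together while $E$ stays small.

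\begin{lem}
\label{lem:batch}
Let $m\geq2$, let $t=B/(16m^2)$ and let $y_1,\ldots,y_m\in X$. Then there exists $x\in CX$ such that
$$
|x|\leq\tfrac{33}{32},\qquad E(x)\leq2mt^2,\qquad F_{y_i}(x)\geq\tfrac12Bt\quad\text{for }1\leq i\leq m .
$$
\end{lem}

\begin{proof}
Set $x_0=z$. For $1\leq j\leq m$, set $x_j=x_{j-1}$ if $F_{y_j}(x_{j-1})\geq Bt$, and set $x_j=x_{j-1}+ty_j$ otherwise. Since $mt\leq1/32$, we have $31/32\leq|x_j|\leq33/32$ for all $j$. We claim that for $1\leq j\leq m$ and all $w\in X$,
\begin{align}
F_{y_j}(x_j)&\geq Bt,\label{eqn:gain}\\
E(x_j)&\leq E(x_{j-1})+2t^2,\label{eqn:drift}\\
F_w(x_j)&\geq\Bigl(1-\frac1{4m}\Bigr)F_w(x_{j-1})-4mt^2.\label{eqn:loss}
\end{align}
This is clear if $x_j=x_{j-1}$. Otherwise write $v=x_{j-1}$ and $y=y_j$, so that $0\leq F_y(v)<Bt$. The function $\nu(u)=|v+uy|$ is convex, and
$$
\nu'(0)=\frac{\ip{v}{y}}{|v|}=\frac{F_y(v)}{|v|}-A\geq-A .
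$$
Hence
$$
F_y(v+ty)=\ip{v}{y}+t+A\nu(t)\geq\ip{v}{y}+t+A(|v|-At)=F_y(v)+Bt,
$$
which proves \eqref{eqn:gain}.

Next, $\nu(t)\leq|v|+t\nu'(0)+t^2/(2|v|)$ by concavity of the square root, while $\ip{v+ty}{z}\geq\ip{v}{z}+t\ip{y}{z}\geq\ip{v}{z}-At$ by Lemma~\ref{lem:concave}(i). The terms $At$ cancel when we subtract, and we obtain
$$
E(v+ty)-E(v)\leq\frac{tF_y(v)}{|v|}+\frac{t^2}{2|v|}\leq\frac{32}{31}\cdot\frac32\,t^2\leq2t^2 .
$$
This proves \eqref{eqn:drift}.

For \eqref{eqn:loss} we follow the ray $v+uy$ beyond $u=t$, up to $T:=4mt\leq1/8$. On $[0,T]$ we have $\nu\geq1/2$, so $\nu''=(1-(\nu')^2)/\nu\leq2$. It follows from Lemma~\ref{lem:concave}(i) that $\varphi(u):=F_w(v+uy)-u^2$ is concave on $[0,T]$. But $\varphi(T)\geq-T^2$, since $F_w\geq0$. Therefore
$$
F_w(v+ty)\geq\varphi(t)\geq\Bigl(1-\frac tT\Bigr)\varphi(0)+\frac tT\,\varphi(T)\geq\Bigl(1-\frac1{4m}\Bigr)F_w(v)-4mt^2,
$$
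and the claim is proved.

Now take $x=x_m$. As $E(z)=0$, \eqref{eqn:drift} gives $E(x)\leq2mt^2$. By \eqref{eqn:gain} and at most $m$ applications of \eqref{eqn:loss},
$$
F_{y_i}(x)\geq\Bigl(1-\frac1{4m}\Bigr)^mBt-4m^2t^2\geq\frac34Bt-\frac14Bt=\frac12Bt,
$$
as required.
\end{proof}

\begin{thm}
\label{thm:gap}
Let $X$ be a $\CAT(1)$ space of dimension at most $n$ and diameter $D$, where $\pi/2\leq D<\pi$. Then there exists $p\in X$ such that
$$
d(p,y)\leq D-\frac{\sin^4D}{44\,\lceil\sqrt{n+2}\,\rceil^3}\qquad\text{for all }y\in X .
$$
\end{thm}

\begin{proof}
Let $m=\lceil\sqrt{n+2}\,\rceil$, let $t=B/(16m^2)$ and set
$$
\sigma:=\frac{Bt}{2m}-2mt^2=\frac{3B^2}{128\,m^3}.
$$
For $y\in X$, define
$$
K_y=\{x\in CX\mid |x|\leq\tfrac{33}{32},\ G_y(x)\geq\sigma\}.
$$
This set is bounded, closed and convex.

We claim that any $m^2$ of the $K_y$, with repetitions allowed, have a common point. Divide the $m^2$ given points of $X$ into $m$ lists $Y_1,\ldots,Y_m$ of length $m$, and let $x_i$ be the point provided by Lemma~\ref{lem:batch} for $Y_i$. Then $G_y(x_i)\geq\frac12Bt-2mt^2$ if $y$ belongs to $Y_i$. Moreover, $G_y(x_i)\geq-2mt^2$ for every $y\in X$, because $F_y\geq0$. Let $x$ be obtained from $x_1,\ldots,x_m$ as in Lemma~\ref{lem:concave}(ii). Then $|x|\leq33/32$, and for each of the given points $y$ we have
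$$
G_y(x)\geq\frac1m\sum_{i=1}^mG_y(x_i)\geq\frac{Bt}{2m}-2mt^2=\sigma .
$$
This proves the claim.

Since $m^2\geq n+2$, Lemma~\ref{lem:helly} yields a point $x$ which lies in $K_y$ for every $y\in X$. We have $x\neq o$, as $G_y(o)=0$. Set $p=x/|x|\in X$. Then for all $y\in X$,
$$
D-d(p,y)\geq\cos d(p,y)-\cos D=\frac{F_y(x)}{|x|}\geq\frac{G_y(x)}{|x|}\geq\frac{32}{33}\,\sigma=\frac{B^2}{44\,m^3},
$$
so we are done.
\end{proof}

\begin{rem}
The dimension enters only through Lemma~\ref{lem:helly}. No compactness or extendability of geodesics is required, so Theorem~\ref{thm:gap} applies, for instance, to closed convex subsets of infinite spherical buildings whose diameter lies in the stated range.
\end{rem}

\section{Dented simplices}
\label{sec:dent}

In this section we construct spaces whose radius is very close to their diameter. We write points of $\RR^{n+1}$ as $p=(p_1,\ldots,p_n,h(p))$, and we set $L(p)=p_1+\cdots+p_n$. Let $e_1,\ldots,e_n,e$ be the standard basis, so that $h(e)=1$. Fix parameters $\delta,\eta\in(0,1]$.

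\begin{defn}
\label{defn:dent}
Let $Q$ be the set of $p\in\RR^{n+1}$ such that all coordinates of $p$ are non-negative and
\begin{equation}
\label{eqn:Q}
2\tau\eta L(p)-\delta^{-1}h(p)\leq\tau^2+2\tau\eta\qquad\text{for all }\tau\in[0,1].
\end{equation}
We call $N:=Q\cap S^n$ a \emph{dented simplex}.
\end{defn}

The set $Q$ is closed and convex, and it contains $0,e_1,\ldots,e_n$ and $e$. The idea is as follows. The dent removes the middle of the simplex of Example~\ref{ex:orthant}, so every remaining point is almost orthogonal to some $e_j$. Paths in $N$ may have to make a detour towards $e$. We shall see that, up to an error of order $\eta^3$, the cost of the detour is offset by the fact that both endpoints already lean towards $e$.

\begin{lem}
\label{lem:dentreach}
The set $N$ has reach at least $(1+9\delta^2)^{-1/2}$.
\end{lem}

\begin{proof}
Let $p,q\in N$ and set $v=p+3\delta e$. For $\mu\geq0$, the left-hand side of \eqref{eqn:Q} at $p+\mu v$ is at most $(1+\mu)(\tau^2+2\tau\eta)-3\mu\leq\tau^2+2\tau\eta$. So $p+\mu v\in Q$ for all $\mu\geq0$. Define
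$$
\mu_0=\frac{|q-p|^2}{2\ip{v}{p}},\qquad w=q-p+\mu_0v .
$$
Since $\ip{q-p}{p}=-\frac12|q-p|^2$, the vector $w$ is orthogonal to $p$. For $0\leq s\leq\frac12$, the point $p+sw$ is the midpoint of $p+2s(q-p)$ and $p+2s\mu_0v$, so it lies in $Q$. Its norm is at least $1$ and $0\in Q$, so $(p+sw)/|p+sw|$ lies in $N$. Hence $w\in\Tan(N,p)$, and
$$
\dist(q-p,\Tan(N,p))\leq\mu_0|v|=\frac{|v|}{\ip{v}{p}}\cdot\frac{|q-p|^2}{2}.
$$
Finally, $|v|^2=1+6\delta h(p)+9\delta^2\leq(1+9\delta^2)(1+3\delta h(p))^2=(1+9\delta^2)\ip{v}{p}^2$. The result follows from (R1), which holds for any closed set.
\end{proof}

Next we introduce the function which describes the detour. For $a\geq b>0$ and $0\leq s\leq1$, set
$$
u_{a,b}(s)=\sqrt2\,s(1-s)\Bigl(2ab-\frac{a^2s+b^2(1-s)}{2}\Bigr)_+,\qquad I(a,b)=\int_0^1u_{a,b}'(s)^2\,ds .
$$
Note that $u_{a,b}$ is non-negative and Lipschitz, and vanishes at $0$ and $1$. It is important below that the first constant in the next lemma is less than $2$.

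\begin{lem}
\label{lem:energy}
We have $I(a,b)\leq\frac{15}{8}a^2b^2$ and $I(a,b)\leq11ab^3$.
\end{lem}

\begin{proof}
Let $\theta=b/a\in(0,1]$ and let $k=(1-\theta^2)/(\theta(4-\theta))$. Then
$$
u_{a,b}(s)=\frac{ab(4-\theta)}{\sqrt2}\,s(1-s)(1-ks)_+ .
$$
The number $k$ is a decreasing function of $\theta$; it equals $1$ at $\theta=\frac14$ and $\frac14$ at $\theta=\frac23$. For $0\leq y\leq1$, set
$$
J(y)=\int_0^1\Bigl(\frac{d}{ds}\bigl(s(1-s)(1-ys)\bigr)\Bigr)^2ds=\frac13-\frac y3+\frac{2y^2}{15}.
$$
On $[0,1]$ the function $J(y)$ is decreasing and $yJ(y)$ is increasing. Substituting $s\mapsto s/k$ when $k\geq1$, we find that
$$
\frac{I(a,b)}{a^2b^2}=
\begin{cases}
\frac12(4-\theta)^2J(k)&\text{if }\theta\geq\frac14,\\[2pt]
\frac12(4-\theta)^2k^{-1}J(k^{-1})&\text{if }\theta\leq\frac14.
\end{cases}
$$
If $\theta\geq\frac23$, this is at most $\frac12(\frac{10}{3})^2J(0)=\frac{50}{27}$. If $\frac14\leq\theta\leq\frac23$, it is at most $\frac12(\frac{15}{4})^2J(\frac14)=\frac{465}{256}$. If $\theta\leq\frac14$, it is at most $8J(1)=\frac{16}{15}$. All three numbers are less than $\frac{15}{8}$, which proves the first inequality.

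If $\theta\geq\frac14$ then $a\leq4b$, so the second inequality follows from the first. If $\theta\leq\frac14$ then $k^{-1}\leq4\theta$, so $I(a,b)\leq8\cdot4\theta\cdot\frac13\,a^2b^2\leq11ab^3$.
\end{proof}

We set $C_0=11\cdot101^3$; we make no attempt to optimise this constant.

\begin{prop}
\label{prop:diam}
Suppose $C_0\delta^2\eta^3<1$. Then any two points of $N$ are joined by a path in $N$ of length at most $\frac\pi2(1+C_0\delta^2\eta^3)$.
\end{prop}

\begin{proof}
For $p\in N$, set $\lambda(p)=\eta(L(p)-1)$ and let $\alpha(p)$ be the point of $[0,1]$ nearest to $\lambda(p)$. Write $\lambda=\lambda(p)$ and $\alpha=\alpha(p)$. Taking $\tau=\alpha$ in \eqref{eqn:Q} gives $\delta^{-1}h(p)\geq2\alpha\lambda-\alpha^2$. For any $\tau\in[0,1]$ we have
$$
(2\alpha\lambda-\alpha^2)-(2\tau\lambda-\tau^2)-(\tau-\alpha)^2=2(\alpha-\tau)(\lambda-\alpha)\geq0 .
$$
So \eqref{eqn:Q} improves to
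\begin{equation}
\label{eqn:slack}
2\tau\eta L(p)-\delta^{-1}h(p)\leq\tau^2+2\tau\eta-(\tau-\alpha(p))^2\qquad\text{for all }\tau\in[0,1].
\end{equation}
In particular, $h(p)\geq\delta\alpha(p)^2$, by the case $\tau=0$.

Now let $p,q\in N$, and set $\alpha=\alpha(p)$ and $\beta=\alpha(q)$. We can assume that $\alpha\geq\beta$. Set $a=\alpha+\eta$, $b=\beta+\eta$ and $u=u_{a,b}$. Define a path from $p$ to $q$ by
$$
c(s)=(1-s)p+sq+\delta u(s)e\qquad(0\leq s\leq1).
$$
The three summands have non-negative coordinates, so $|c(s)|\geq\rho$, where
$$
\rho:=\sqrt{(1-s)^2+s^2}\in[1/\sqrt2,1].
$$

We claim that $c(s)/|c(s)|$ lies in $N$. It is enough to show that
$$
2\tau\eta L(c(s))-\delta^{-1}h(c(s))\leq\rho\,(\tau^2+2\tau\eta)\qquad\text{for all }\tau\in[0,1].
$$
By \eqref{eqn:slack} for $p$ and $q$, this holds provided $u(s)\geq V$, where
$$
V:=(1-\rho)(\tau^2+2\tau\eta)-(1-s)(\tau-\alpha)^2-s(\tau-\beta)^2 .
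$$
Put $T=\tau+\eta$. Then $\tau^2+2\tau\eta\leq T^2$, so
\begin{align*}
V&\leq(1-\rho)T^2-(1-s)(T-a)^2-s(T-b)^2\\
&=-\rho T^2+2T\bigl((1-s)a+sb\bigr)-(1-s)a^2-sb^2\\
&\leq\rho^{-1}\bigl((1-s)a+sb\bigr)^2-(1-s)a^2-sb^2\\
&=\rho^{-1}\Bigl(2ab\,s(1-s)-a^2(1-s)\bigl(\rho-(1-s)\bigr)-b^2s(\rho-s)\Bigr).
\end{align*}
We have $\rho-(1-s)=s^2/(\rho+1-s)\geq s^2/2$, and likewise $\rho-s\geq(1-s)^2/2$. Hence
$$
V\leq\frac{s(1-s)}{\rho}\Bigl(2ab-\frac{a^2s+b^2(1-s)}{2}\Bigr)\leq u(s),
$$
which proves the claim.

Let $\phi(s)$ be the length of the path $c/|c|$ on $[0,s]$, and let $\Lambda=\phi(1)$. The path with polar coordinates $(|c(s)|,\phi(s))$ in the Euclidean cone over the interval $[0,\Lambda]$ has the same length as $c$. The squared distance between its endpoints is $2-2\cos\min(\Lambda,\pi)$. So the Cauchy--Schwarz inequality gives
$$
2-2\cos\min(\Lambda,\pi)\leq\int_0^1|q-p+\delta u'(s)e|^2\,ds=|q-p|^2+\delta^2I(a,b);
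$$
the cross term vanishes because $u(0)=u(1)=0$. Since $\ip{p}{q}\geq h(p)h(q)\geq\delta^2\alpha^2\beta^2$, we deduce that
\begin{equation}
\label{eqn:cos}
\cos\min(\Lambda,\pi)\geq\delta^2\bigl(\alpha^2\beta^2-\tfrac12I(a,b)\bigr).
\end{equation}

We now apply Lemma~\ref{lem:energy}. If $\beta\geq100\eta$, then $a\leq1.01\alpha$ and $b\leq1.01\beta$, so $I(a,b)\leq\frac{15}{8}(1.01)^4\alpha^2\beta^2\leq2\alpha^2\beta^2$. If $\beta<100\eta$, then $b\leq101\eta$ and $a\leq2$, so $I(a,b)\leq2C_0\eta^3$. In either case the right-hand side of \eqref{eqn:cos} is at least $-C_0\delta^2\eta^3>-1$. It follows that
$$
\Lambda\leq\frac\pi2+\arcsin(C_0\delta^2\eta^3)\leq\frac\pi2(1+C_0\delta^2\eta^3).\qedhere
$$
\end{proof}

We can now prove the main result of this section.

\begin{thm}
\label{thm:dent}
Suppose $C_0\delta^2\eta^3<1$. Then $N$, with its length metric, is a compact $\CAT(1+9\delta^2)$ space of dimension at most $n$, and
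$$
\frac\pi2\Bigl(1-\frac{2}{\delta\eta n}\Bigr)\leq\rad(N)\leq\frac\pi2,\qquad\diam(N)\leq\frac\pi2\bigl(1+C_0\delta^2\eta^3\bigr).
$$
\end{thm}

\begin{proof}
Proposition~\ref{prop:diam} shows that $d_N$ is finite and gives the bound on the diameter. The assertions about compactness, curvature and dimension follow from Lemmas~\ref{lem:reach} and~\ref{lem:dentreach}, as $N\subseteq S^n$.

Let $p\in N$. Along the great circle arc from $p$ to $e$, the function $h$ increases and $L$ decreases. So this arc lies in $N$, and hence $\rad(N)\leq\pi/2$. Taking $\tau=1$ in \eqref{eqn:Q} gives $2\eta L(p)\leq\delta^{-1}+3\leq4\delta^{-1}$. Therefore $p_j\leq2/(\delta\eta n)$ for some $j$. Now $e_j\in N$, and $d_N(p,e_j)\geq\arccos p_j\geq\frac\pi2(1-p_j)$. This gives the lower bound on the radius.
\end{proof}

\section{The Balser--Lytchak constant}
\label{sec:constant}

We now return to the numbers $\eps(r,n)$ of Definition~\ref{defn:eps}.

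\begin{thm}
\label{thm:main}
Let $\pi/2<r<\pi$. There is a constant $C(r)$ such that for all $n\geq1$,
$$
\frac{\cos^4(r/2)}{140\,\lceil\sqrt{n+2}\,\rceil^3}\ \leq\ \eps(r,n)\ \leq\ \frac{C(r)}{n^{3/4}}.
$$
\end{thm}

\begin{proof}
Let $X$ be as in Definition~\ref{defn:eps} and set $D=(r+\pi)/2$, so that $\sin D=\cos(r/2)$. If $\diam(X)\geq D$, then
$$
\frac{\diam(X)}{\rad(X)}-1\geq\frac{\pi-r}{2r}\geq\frac{\cos(r/2)}{\pi},
$$
which is more than we need. Otherwise we can scale $X$ up so that $\diam(X)=D$, without changing the ratio of diameter to radius. Theorem~\ref{thm:gap} then gives
$$
\frac{\diam(X)}{\rad(X)}-1\geq\frac{D-\rad(X)}{\pi}\geq\frac{\cos^4(r/2)}{44\pi\,\lceil\sqrt{n+2}\,\rceil^3}.
$$
The lower bound follows, as $44\pi<140$.

For the upper bound, define $\delta\in(0,1)$ by $1+9\delta^2=(2r/\pi)^2$, and set $\eta=n^{-1/4}$. Since $\eps(r,n)\leq1$, we can assume that $n$ is large enough that $C_0n^{-3/4}<1$ and $2\delta^{-1}n^{-3/4}\leq\frac12$. Let $X$ be the corresponding dented simplex, with its length metric multiplied by $2r/\pi$. By Theorem~\ref{thm:dent}, $X$ is a $\CAT(1)$ space of dimension at most $n$ and radius at most $r$, and
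$$
\frac{\diam(X)}{\rad(X)}-1\leq\frac{1+C_0n^{-3/4}}{1-2\delta^{-1}n^{-3/4}}-1\leq\frac{2C_0+4\delta^{-1}}{n^{3/4}}.
$$
This completes the proof.
\end{proof}

We finish by showing that the hypothesis $r>\pi/2$ is essential for the upper bound. For this we need a simpler version of the argument of Section~\ref{sec:gap}.

\begin{prop}
\label{prop:half}
Let $X$ be a $\CAT(1)$ space of dimension at most $n$, and let $k=\lceil(n+2)^{1/3}\rceil$. If $\diam(X)\leq\frac\pi2+\frac1{4k^2}$, then $\rad(X)<\frac\pi2$.
\end{prop}

\begin{proof}
Set $A=1/(4k^2)$. Then $\ip{x}{y}\geq-A|x|$ for all $x\in CX$ and $y\in X$. Given $y_1,\ldots,y_{k^2}\in X$, define $x_0=o$ and $x_j=x_{j-1}+t_jy_j$, where $t_j=(1-\ip{x_{j-1}}{y_j})_+$. Then $\ip{x_j}{y_j}\geq1$. If $t_j>0$, then $|x_j|^2=|x_{j-1}|^2+1-\ip{x_{j-1}}{y_j}^2$. Hence $|x_j|\leq k$ and $t_j\leq1+Ak\leq2$ for all $j$. By Lemma~\ref{lem:concave}(i), the last point $x$ of the sequence satisfies $\ip{x}{y_j}\geq1-2Ak^2=\frac12$ for all $j$. It also satisfies $\ip{x}{y}\geq-Ak$ for all $y\in X$.

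Now divide $k^3$ given points of $X$ into $k$ lists of length $k^2$. Apply the construction above to each list, and average using Lemma~\ref{lem:concave}(ii). This yields $x\in CX$ such that $|x|\leq k$ and $\ip{x}{y}\geq\frac1{2k}-Ak=\frac1{4k}$ for each of the given points $y$. As $k^3\geq n+2$, Lemma~\ref{lem:helly} provides a single $x$ with these properties for all $y\in X$. Then $\cos d(x/|x|,y)\geq1/(4k^2)$ for all $y\in X$, and the result follows.
\end{proof}

\begin{cor}
\label{cor:jump}
Let $\pi/2<r<\pi$. Then $\eps(r,n)/\eps(\pi/2,n)=O(n^{-1/12})$ as $n\to\infty$.
\end{cor}

\begin{proof}
A $\CAT(1)$ space with at least two points and radius at most $\pi/2$ can be scaled up to have radius exactly $\pi/2$. So Proposition~\ref{prop:half} gives $\eps(\pi/2,n)\geq1/(2\pi k^2)$, where $k=\lceil(n+2)^{1/3}\rceil$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
We do not know whether either exponent in Theorem~\ref{thm:main} is sharp, or whether the order of $\eps(r,n)$ is the same for all $r\in(\pi/2,\pi)$.
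\end{rem}

\end{document}
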